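\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\begin{frontmatter}

\title{A computer-free proof that the automorphism group of a self-dual
$[72,36,16]$ code does not contain $C_2\times C_2\times C_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borello showed, by a computation with the $41$ self-dual $[36,18,8]$ codes,
that a self-dual binary $[72,36,16]$ code has no elementary abelian group of
automorphisms of order $8$. This was the last step in bounding the order of its
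automorphism group by $5$. We give a short proof by linear algebra, with no
computer calculation and no classification of self-dual codes. It shows that
every self-dual code of length $72$ on whose coordinates such a group of
automorphisms acts freely has minimum distance at most $12$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

An $[n,k,d]$ \emph{code} is a $k$-dimensional subspace $\CC$ of $\F_2^n$ in
which the smallest weight $\dd(\CC)$ of a nonzero word is $d$. It is
\emph{self-orthogonal} if $\CC\leq\CC^\perp$ and \emph{self-dual} if
$\CC=\CC^\perp$, for the standard inner product. A self-dual code of length
$24m$ satisfies $\dd(\CC)\leq 4m+4$ \cite{MS,Rains}, and equality is attained
for $m=1$ and $m=2$. Sloane \cite{Sloane} asked in 1973 whether it is attained
for $m=3$. Much of the work on this question concerns the group $\Aut(\CC)$ of
coordinate permutations preserving such a code. In 2013 Borello, Dalla Volta and
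Nebe \cite{BDN} reduced the possibilities to a list of seven groups, and Borello
\cite{Borello} removed the largest one, $C_2\times C_2\times C_2$, with the
following outcome.

\begin{theorem}[Borello]\label{main}
Let $\CC$ be a self-dual $[72,36,16]$ code. Then $\Aut(\CC)$ has no subgroup
isomorphic to $C_2\times C_2\times C_2$, and it is isomorphic to one of
$C_1$, $C_2$, $C_3$, $C_4$, $C_5$, $C_2\times C_2$.
\end{theorem}

The proof in \cite{Borello} starts from Nebe's theorem \cite{Nebe} that the
subcode fixed by an involution projects onto a self-dual $[36,18,8]$ code, and
from the classification of these codes \cite{AG}. It then enumerates sums of two
fixed subcodes with {\sc Magma}. Borello and Nebe \cite{BN} later freed Nebe's
theorem from the classification, but this does not replace the enumeration.
Further groups have since been excluded: $C_4$ by Yorgov and Yorgov \cite{YY},
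and $C_2\times C_2$, $C_3$ and $C_5$ by Baek and Kim \cite{BK}, who also report
a preprint of Tomar announcing that $\Aut(\CC)$ is trivial. These results go
beyond Theorem \ref{main}, but they rest on exhaustive computer searches. In
particular, the exclusion of $C_2\times C_2$ in \cite{BK} is again a search over
the $41$ codes of length $36$.

Here we exclude $C_2\times C_2\times C_2$ by hand. We label each of its nine
orbits with the elements of $\F_2^3$ and record only two things about a codeword
on each orbit: the parity of its weight and the sum of the labels in its
support. The parities form a code of length $9$, for which there are just two
possibilities. In each case the minimum distance forces the sums on three
suitable orbits to be arbitrary, while self-orthogonality prevents this.
Parities and sums of labels are familiar from the hexacode description of the
Golay code \cite[Chapter 11]{CS}. The duality \eqref{dual} below is the analogue
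of a known one for a single involution, see \cite{Bou00} and
\cite[Section 3]{Nebe}.

We quote two results, both of which are also used in \cite{Borello}. For a
self-dual $[72,36,16]$ code $\CC$:
\begin{itemize}
\item[(R1)] no involution in $\Aut(\CC)$ fixes a coordinate \cite{Bou02};
\item[(R2)] $\Aut(\CC)$ is cyclic of order at most $5$, or elementary abelian
of order $4$ or $8$ \cite[Theorem 1]{BDN}.
\end{itemize}
The exclusion of $C_2\times C_2\times C_2$ needs only (R1). The list (R2), whose
proof is computer-assisted and is not revisited here, serves only to deduce the
second assertion of Theorem \ref{main} from the first.

\section{Basic definitions and notations}

We write $C_m$ for the cyclic group of order $m$, and $G$ for the additive group
$\F_2^3\cong C_2\times C_2\times C_2$. The \emph{cross product}
\[
x\times y:=(x_2y_3+x_3y_2,\ x_3y_1+x_1y_3,\ x_1y_2+x_2y_1)
\]
on $G$ is bilinear, and it vanishes exactly when $x$ and $y$ are linearly
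dependent. The map $q(x):=(x_2x_3,x_3x_1,x_1x_2)$ satisfies
\[
q(x+y)=q(x)+q(y)+x\times y.
\]

Let $G$ act freely on $72$ coordinates, so that there are nine orbits. Put
$I:=\{1,\ldots,9\}$. Choosing a point in each orbit identifies the coordinates
with $I\times G$, where $g\in G$ acts by $(i,x)\mapsto(i,x+g)$. We view a word
$c\in\F_2^{72}$ as a tuple $(c_1,\ldots,c_9)$ of subsets of $G$, namely its
supports on the nine orbits.

\begin{definition}
The \emph{parity} and the \emph{moment} of $c$ on the $i$-th orbit are
\[
p_i(c):=|c_i|\bmod 2\ \in\F_2,\qquad m_i(c):=\sum_{x\in c_i}x\ \in G.
\]
We put $p(c):=(p_1(c),\ldots,p_9(c))$, and $m_T(c):=\sum_{i\in T}m_i(c)$ for
$T\subseteq I$.
\end{definition}

All these maps are linear in $c$. For $T\subseteq I$ let $1_T\in\F_2^9$ be the
characteristic vector of $T$. For $a\in\F_2^9$ let $\overline a\in\F_2^{72}$ be
the word with constant value $a_i$ on the $i$-th orbit. Then
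$\overline a\cdot c=a\cdot p(c)$.

\section{Preliminary observations}

Let $G$ act as above, and suppose that $\CC$ is a $G$-invariant self-dual code
of length $72$ with $\dd(\CC)>12$. We keep this assumption until it is
contradicted in Section \ref{two}. Set
\[
\PP:=p(\CC)\leq\F_2^9,\qquad
\CC_T:=\{c\in\CC\mid p_i(c)=0\text{ for all }i\in T\},\qquad
\KK:=\CC_I,
\]
so that $\CC/\KK\cong\PP$. Since $\CC$ is self-dual and
$\overline a\cdot c=a\cdot p(c)$, we have
\begin{equation}\label{dual}
\overline a\in\CC\iff a\in\PP^\perp.
\end{equation}

\begin{lemma}\label{identities}
The code $\PP$ is self-orthogonal. Moreover,
\begin{align}
\sum_{i\in I}\bigl(p_i(c)\,m_i(c')+p_i(c')\,m_i(c)\bigr)&=0
&&\text{for all }c,c'\in\CC,\label{first}\\
\sum_{i\in I}m_i(c)\times m_i(c')&=0
&&\text{for all }c,c'\in\KK.\label{second}
\end{align}
\end{lemma}

\begin{proof}
Let $c,c'\in\CC$ and $g\in G$. As $c$ is orthogonal to the image of $c'$ under
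$g$, there is an even number of triples $(i,x,y)$ with $x\in c_i$, $y\in c'_i$
and $x+y=g$. Hence
\[
\sum_{i\in I}\ \sum_{x\in c_i}\ \sum_{y\in c'_i}F(x+y)=0
\]
for every map $F$ from $G$ to an $\F_2$-vector space. The constant map $F=1$
gives $p(c)\cdot p(c')=0$, and the identity map gives \eqref{first}. For
$c,c'\in\KK$ take $F=q$. The terms $q(x)$ and $q(y)$ cancel because all
$|c_i|$ and $|c'_i|$ are even, and \eqref{second} remains.
\end{proof}

Let $v_1,\ldots,v_9$ be the columns of a generator matrix of $\PP$. They span a
space of dimension $\dim\PP$, and for $T\subseteq I$ we have
\[
1_T\in\PP^\perp\iff\sum_{i\in T}v_i=0,\qquad
\dim(\CC_T/\KK)=\dim\PP-\dim\langle v_i\mid i\in T\rangle.
\]
No $v_i$ is zero, since otherwise \eqref{dual} would give a codeword of weight
$8$.

\begin{lemma}\label{cases}
After renumbering the orbits, $v_1,\ldots,v_7$ are the nonzero vectors of a
$3$-dimensional space $U$, and one of the following holds:
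\begin{itemize}
\item[\textnormal{(A)}] $v_8=v_9\notin U$ and $\dim\PP=4$;
\item[\textnormal{(B)}] $v_7=v_8=v_9$ and $\dim\PP=3$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a set $X$ of column vectors \emph{balanced} if
$\sum_{v\in X}vv^{\mathsf T}=0$. This says that the matrix with columns $X$
generates a self-orthogonal code, so it implies $2\dim\langle X\rangle\leq|X|$.
The nonzero vectors of a space of dimension $k\geq3$ form a balanced set,
because a product of two linear forms takes the value $1$ at $0$, $2^{k-2}$ or
$2^{k-1}$ points.

Let $X$ consist of the vectors that occur an odd number of times among
$v_1,\ldots,v_9$, and let $k:=\dim\langle X\rangle$. Then $X$ is balanced, since
$\PP$ is self-orthogonal. Also $|X|$ is odd and
$2k\leq|X|\leq\min(9,2^k-1)$. Thus $(k,|X|)$ is $(3,7)$ or $(4,9)$. In the
latter case the other six nonzero vectors of $\langle X\rangle$ also form a
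balanced set, so they span a space of dimension $3$. The seventh nonzero vector
$v$ of that space then satisfies $vv^{\mathsf T}=0$, which is impossible.

Hence $X=U\setminus\{0\}$ with $\dim U=3$. After removing one copy of each
vector of $X$ we are left with two equal columns, which lie either outside $U$
or in $U\setminus\{0\}$.
\end{proof}

Next we reduce the number of terms in \eqref{second}.

\begin{lemma}\label{short}
Let $s:=9-2\dim\PP$, and let $L_1,\ldots,L_s\subseteq I$ be such that
$1_{L_1},\ldots,1_{L_s}$ are orthonormal vectors of $\PP^\perp$. Then
\[
\sum_{j=1}^s m_{L_j}(c)\times m_{L_j}(c')=0\qquad\text{for all }c,c'\in\KK.
\]
\end{lemma}

\begin{proof}
The vectors $1_{L_j}$ are orthonormal and orthogonal to $\PP$, so they are
independent modulo $\PP$. By dimensions,
$\PP^\perp=\PP\oplus\langle1_{L_1},\ldots,1_{L_s}\rangle$. Therefore
\[
a\cdot b=\sum_{j=1}^s(a\cdot1_{L_j})(b\cdot1_{L_j})
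\qquad\text{for all }a,b\in\PP^\perp.
\]
If $c\in\KK$ and $\lambda$ is one of the three coordinate functions on $G$, then
$(\lambda(m_i(c)))_{i\in I}\in\PP^\perp$ by \eqref{first}. Each coordinate of
the left side of \eqref{second} is a sum of two inner products of such vectors.
Rewriting them by the formula above gives the claim.
\end{proof}

The last observation is the main use of the minimum distance.

\begin{lemma}\label{onto}
Let $T\subseteq I$ have three elements, and suppose that $T$ is the union of the
supports of the words of a subcode $\BB\leq\PP^\perp$. Then the map
$\CC_T\to G^3$, $c\mapsto(m_i(c))_{i\in T}$, is surjective.
\end{lemma}

\begin{proof}
Let $w\in\CC$ be supported in $T\times G$. The words $w+\overline b$, with
$b\in\BB$, lie in $\CC$ by \eqref{dual}. They are supported in $T\times G$, and
each of these $24$ coordinates equals $1$ in exactly half of them. So their
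average weight is $12$, and one of them must be zero. Thus $w$ is constant on
each orbit.

Since $\CC$ is self-dual, its restriction to $T\times G$ is the dual of the
space of these words $w$. It therefore contains every word on $T\times G$ that
has even weight on each of the three orbits. Given $(g_i)_{i\in T}\in G^3$, we
can thus find $c\in\CC_T$ such that, for $i\in T$, $c_i=\{0,g_i\}$ if $g_i\neq0$
and $c_i=\emptyset$ if $g_i=0$.
\end{proof}

\section{Exclusion of the two cases}\label{two}

\begin{lemma}\label{caseA}
Case \textnormal{(A)} does not occur.
\end{lemma}

\begin{proof}
Let $L:=\{1,\ldots,7\}$. Then $1_L\in\PP^\perp$ has odd weight, so Lemma
\ref{short} applies with $s=1$ and gives $m_L(c)\times m_L(c')=0$ for all
$c,c'\in\KK$. Hence $m_L(\KK)\leq\langle x\rangle$ for some nonzero $x\in G$.

Define $\varphi:\CC_{\{8,9\}}\to G$ by
\[
\varphi(c):=\sum_{i\in L}(1+p_i(c))\,m_i(c).
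\]
This map is linear: for $c,c'\in\CC_{\{8,9\}}$, the sum
$\varphi(c+c')+\varphi(c)+\varphi(c')$ is the left side of \eqref{first}. On
$\KK$ it agrees with $m_L$. So it induces a linear map from
$\CC_{\{8,9\}}/\KK$, of dimension $3$, to $G/\langle x\rangle$, of dimension
$2$. Consequently there is $u\in\CC_{\{8,9\}}\setminus\KK$ with
$\varphi(u)\in\langle x\rangle$.

The vector $p(u)$ lists the values at $v_1,\ldots,v_9$ of a nonzero linear form
on $U\oplus\langle v_8\rangle$ that vanishes at $v_8$. Its kernel meets $U$ in a
plane. So $T:=\{i\in L\mid p_i(u)=0\}$ indexes the three nonzero vectors of a
plane, whence $1_T\in\PP^\perp$ and $\dim(\CC_T/\KK)=2$.

We have $m_T(u)=\varphi(u)\in\langle x\rangle$. For $c\in\KK$, equation
\eqref{first} with $c'=u$ reads $m_{L\setminus T}(c)=0$, so
$m_T(c)=m_L(c)\in\langle x\rangle$ too. As $\KK+\langle u\rangle$ has
codimension $1$ in $\CC_T$, it follows that $\dim m_T(\CC_T)\leq2$. But Lemma
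\ref{onto}, with $\BB=\langle1_T\rangle$, gives $m_T(\CC_T)=G$.
\end{proof}

For the other case we need a property of the cross product.

\begin{lemma}\label{cross}
Let $N\leq G^3$ be a subspace of dimension at least $4$ such that
$\sum_{j=1}^3n_j\times n'_j=0$ for all $n,n'\in N$. Then there are $j\neq k$
such that $n_j=n_k$ for all $n\in N$.
\end{lemma}

\begin{proof}
Let $x\in G$ be nonzero. The form $(y,z)\mapsto x\cdot(y\times z)=\det(x,y,z)$
is nondegenerate on the plane $G/\langle x\rangle$. The image of $N$ in the
$6$-dimensional space $(G/\langle x\rangle)^3$ is totally isotropic for the
orthogonal sum of three copies of this form, so it has dimension at most $3$.
Hence $N$ meets $\langle x\rangle^3$ nontrivially: there is a nonzero
$w^x\in\F_2^3$ with $(w^x_1x,\,w^x_2x,\,w^x_3x)\in N$.

For distinct nonzero $x,y\in G$ the hypothesis gives
$(w^x\cdot w^y)\,(x\times y)=0$, so $w^x\cdot w^y=0$. The $w^x$ of odd weight
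thus form an orthonormal family, and there are at most three of them. So $w^x$
has weight $2$ for at least four of the seven $x$. Distinct vectors of weight
$2$ in $\F_2^3$ are never orthogonal, so these $w^x$ are all equal, say to
$(1,1,0)$. Any four nonzero vectors span $G$, hence $(x,x,0)\in N$ for all
$x\in G$. Every $n\in N$ now satisfies $(n_1+n_2)\times x=0$ for all $x$, that
is, $n_1=n_2$.
\end{proof}

\begin{lemma}\label{caseB}
Case \textnormal{(B)} does not occur.
\end{lemma}

\begin{proof}
Number the first six orbits so that $v_5+v_6=v_7$, and put
\[
L_1:=\{5,6,7\},\qquad L_2:=\{5,6,8\},\qquad L_3:=\{5,6,9\}.
\]
Their characteristic vectors are orthonormal and lie in $\PP^\perp$. By Lemma
\ref{short}, the space
\[
N:=\{(m_{L_1}(c),m_{L_2}(c),m_{L_3}(c))\mid c\in\KK\}\leq G^3
\]
satisfies the orthogonality condition of Lemma \ref{cross}. Define
$\delta:N\to G^2$ by $\delta(n):=(n_1+n_2,\,n_1+n_3)$. Either $\dim N\leq3$, or
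two of the three components agree throughout $N$. In both cases
$\dim\delta(N)\leq3$.

Now let $T:=\{7,8,9\}$. Lemma \ref{onto}, with
$\BB=\langle1_{\{7,8\}},1_{\{7,9\}}\rangle$, shows that
\[
c\mapsto(m_7(c)+m_8(c),\ m_7(c)+m_9(c))
\]
maps $\CC_T$ onto $G^2$. The image of $\KK$ under this map is $\delta(N)$, and
$\dim(\CC_T/\KK)=2$. Hence $\dim\delta(N)\geq6-2=4$, a contradiction.
\end{proof}

Lemmas \ref{cases}, \ref{caseA} and \ref{caseB} together refute the assumption
$\dd(\CC)>12$, which proves the following.

\begin{theorem}\label{twelve}
If a self-dual code of length $72$ has a group of automorphisms isomorphic to
$C_2\times C_2\times C_2$ that acts freely on the coordinates, then its minimum
distance is at most $12$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By (R1), a subgroup of $\Aut(\CC)$ isomorphic to $C_2\times C_2\times C_2$ would
act freely on the coordinates. As $\dd(\CC)=16$, Theorem \ref{twelve} shows that
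there is no such subgroup. The six remaining groups in (R2) are those in the
statement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG}
C. Aguilar Melchor, P. Gaborit, On the classification of extremal $[36,18,8]$
binary self-dual codes, IEEE Trans. Inform. Theory 54 (2008) 4743--4750.

\bibitem{BK}
J.-H. Baek, J.-L. Kim, The automorphism group of a self-dual $[72,36,16]$ code
has order at most $2$, arXiv:2612.10610 (2026).

\bibitem{Borello}
M. Borello, The automorphism group of a self-dual $[72,36,16]$ code is not an
elementary abelian group of order $8$, Finite Fields Appl. 25 (2014) 1--7.

\bibitem{BDN}
M. Borello, F. Dalla Volta, G. Nebe, The automorphism group of a self-dual
$[72,36,16]$ code does not contain $\mathcal S_3$, $\mathcal A_4$ or $D_8$,
Adv. Math. Commun. 7 (2013) 503--510.

\bibitem{BN}
M. Borello, G. Nebe, On involutions in extremal self-dual codes and the dual
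distance of semi self-dual codes, Finite Fields Appl. 33 (2015) 80--89.

\bibitem{Bou00}
S. Bouyuklieva, A method for constructing self-dual codes with an automorphism
of order $2$, IEEE Trans. Inform. Theory 46 (2000) 496--504.

\bibitem{Bou02}
S. Bouyuklieva, On the automorphisms of order $2$ with fixed points for the
extremal self-dual codes of length $24m$, Des. Codes Cryptogr. 25 (2002) 5--13.

\bibitem{CS}
J.H. Conway, N.J.A. Sloane, Sphere Packings, Lattices and Groups, third edition,
Springer, New York, 1999.

\bibitem{MS}
C.L. Mallows, N.J.A. Sloane, An upper bound for self-dual codes, Inform. Control
22 (1973) 188--200.

\bibitem{Nebe}
G. Nebe, An extremal $[72,36,16]$ binary code has no automorphism group
containing $Z_2\times Z_4$, $Q_8$, or $Z_{10}$, Finite Fields Appl. 18 (2012)
563--566.

\bibitem{Rains}
E.M. Rains, Shadow bounds for self-dual codes, IEEE Trans. Inform. Theory 44
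(1998) 134--139.

\bibitem{Sloane}
N.J.A. Sloane, Is there a $(72,36)$ $d=16$ self-dual code?, IEEE Trans. Inform.
Theory 19 (1973) 251.

\bibitem{YY}
V. Yorgov, D. Yorgov, The automorphism group of a self dual binary $[72,36,16]$
code does not contain $\mathbb Z_4$, arXiv:1310.2570 (2013).

\end{thebibliography}

\end{document}
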